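\documentclass{amsart}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[letterpaper,margin=1.3in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bmu}{\boldsymbol{\mu}}
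\newcommand{\bnu}{\boldsymbol{\nu}}
\newcommand{\sym}{\mathrm{sym}}
\newcommand{\Sign}{\mathrm{Sign}}
\newcommand{\Sat}{\mathrm{Sat}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\caseU}{\ensuremath{\mathrm{(uH)}}}
\newcommand{\caseS}{\ensuremath{\mathrm{(S)}}}
\newcommand{\caseA}{\ensuremath{\mathrm{(A)}}}

\begin{document}

\title[Hecke modules of Friedberg--Jacquet type]{Hecke modules of Friedberg--Jacquet type via horospherical integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Corato-Zanarella's structure theorems for the Hecke modules of spherical functions on the $p$-adic symmetric spaces of Friedberg--Jacquet type attached to $\mathrm{U}(2r)$, $\mathrm{U}(2r+1)$, $\mathrm{O}(2r)$, $\mathrm{O}(2r+1)$ and $\mathrm{Sp}(4r)$. The main point is that integration over unipotent orbits is unitriangular, as it is in the Satake isomorphism. The proof works with integer coefficients.
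\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Main results}
Fix an integer $r\ge1$ and a $p$-adic field $F_0$ whose residue field has $q$ elements. Let $G$ be the isometry group of a nondegenerate form on an $F$-vector space $V$, in one of the following cases.
\[
\begin{array}{c|c|c|c}
 &F&\text{form}&G\\\hline
\caseU&\text{unramified quadratic over }F_0&\text{Hermitian}&\mathrm{U}(2r)\text{ or }\mathrm{U}(2r+1)\\
\caseS&F_0,\text{ with $p$ odd}&\text{symmetric}&\mathrm{O}(2r)\text{ or }\mathrm{O}(2r+1)\\
\caseA&F_0&\text{alternating}&\mathrm{Sp}(4r)
\end{array}
\]
Put $N=\dim V$ and $n=\lfloor N/2\rfloor$. A superscript $\flat$ or $\sharp$ on a case means that $N$ is even or odd, respectively. As in \cite[Section 4]{CZ}, we require $V$ to have Witt index $n$ and a self-dual lattice $\Lambda$. Let $K\subseteq G$ be the stabilizer of $\Lambda$.

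Let $X$ be the set of nondegenerate $n$-dimensional subspaces of $V$. By Witt's theorem its $G$-orbits are the isometry classes, and the stabilizer $H$ of $x\in X$ is the product of the isometry groups of $x$ and $x^\perp$. Thus $X$ is the union of symmetric spaces $H\backslash G$ which is called $X_G$ in \cite{CZ}. For a commutative ring $R$ and a $G$-stable subset $X'\subseteq X$, let $\cS(X'/K,R)$ be the space of $K$-invariant functions $X'\to R$ supported on finitely many $K$-orbits. It is a module over the spherical Hecke algebra $\cH(G,K,R)$.

We reprove the two main theorems of Corato-Zanarella \cite{CZ} on these modules, the first in a sharper form. Write $\cD=F_0^\times/\{t\bar t\colon t\in F^\times\}$, where the bar is trivial if $F=F_0$. For $\Delta\in\cD$, let $X_\Delta\subseteq X$ consist of the subspaces of determinant $\Delta$.

\begin{thmA}
In the cases \caseU{} and \caseS, the $\cH(G,K,R)$-module $\cS(X'/K,R)$ is free, and has a basis of characteristic functions of $K$-orbits. Its rank is the number of $(\alpha_1,\ldots,\alpha_r)\in\cD^r$ such that the diagonal form with entries $\alpha_i$ is isometric to a member of $X'$. In particular we have the following ranks.
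\[
\begin{array}{c|c|c|c|c}
X'&\caseU^\flat&\caseU^\sharp&\caseS^\flat&\caseS^\sharp\\\hline
X_\Delta&2^{r-1}&2^{r-1}&4^{r-1}&4^{r-1}\\
X&2^r&2^r&4^r&4^r
\end{array}
\]
\end{thmA}

\begin{remark}
The last row is \cite[Corollary 5.1.4]{CZ}, where $2\in R^\times$ is assumed in the case \caseS. The row above it is \cite[Theorem A]{CZ}, where the pieces of $X$ are written as $H\backslash G$. In the case \caseU{} each $X_\Delta$ is indeed one orbit. In the case \caseS{} the four pieces must be understood as the $X_\Delta$, because the Hasse invariant can split $X_\Delta$ into two orbits of smaller rank. For example, if $r=2$ then the orbit of hyperbolic planes has rank $4$, and each of the six orbits of anisotropic planes has rank $2$.
\end{remark}

For the second theorem, put $\tau=\sqrt{-q}$ in the case \caseU{} and $\tau=\sqrt q$ in the case \caseA, and let $\gamma=n/r\in\{1,2\}$. Let $\Sat\colon\cH(G,K,\CC)\to\CC[\bmu_1,\ldots,\bmu_n]^\sym$ be the Satake isomorphism, and let $s_k$ be the $k$-th elementary symmetric polynomial.

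\begin{thmB}
In the cases \caseU{} and \caseA, the transform of Definition \ref{Fdef} is a linear isomorphism
\[
\cF\colon\cS(X/K,\CC)\xrightarrow{\ \sim\ }\CC[\bnu_1,\ldots,\bnu_r]^\sym
\]
satisfying $\cF(T\phi)=\iota(\Sat(T))\,\cF(\phi)$, where $\iota$ is the following substitution.
\[
\begin{array}{c|l}
\caseU^\flat&\bmu_i\mapsto-\bnu_i^2-2\\
\caseU^\sharp&\bmu_i\mapsto\bnu_i^2+2\\
\caseA&\bmu_{2i-1}+\bmu_{2i}\mapsto(\tau+\tau^{-1})\bnu_i,\quad \bmu_{2i-1}\bmu_{2i}\mapsto(\tau-\tau^{-1})^2+\bnu_i^2
\end{array}
\]
It maps $\cS(X/K,\Z)$ onto $\Z[S_1,\ldots,S_r]$, where $S_k=\tau^{k(N-1-\gamma(k-1))}s_k(\bnu)$.
\end{thmB}

By base change, the last assertion describes $\cS(X/K,R)$ for every $R$.

\begin{remark}
Over $\CC$, the unitary cases go back to Hironaka--Komori \cite{HK1,HK2}; see \cite{Hir} for $p=2$. The case \caseA{} is contained in work of Sakellaridis \cite[Theorem 8.0.2]{Sak13}; see also Mao--Rallis \cite{MR}. The proofs in \cite{HK1,HK2,Sak13} go through explicit formulas for the Hecke eigenfunctions on $X$.
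\end{remark}

\subsection{Strategy and structure of the paper}
In \cite{CZ}, both theorems are deduced from a presentation of the module by straightening relations. That presentation requires lattice counts and $q$-identities, a confluence check by computer, an extension argument, and explicit Lusztig--Kato formulas. We neither use nor reprove it, and we need no formula for eigenfunctions and no analytic continuation. We follow instead the usual proof of the Satake isomorphism \cite{Sat,Car}.
\begin{enumerate}[leftmargin=*]
\item Integration over orbits of a unipotent group turns $\phi$ into a formal series $\widehat\phi$. On these series a Hecke operator acts as multiplication by its Satake transform.
\item The minors of the orthogonal projection onto $x\in X$ show that $\phi\mapsto\widehat\phi$ is unitriangular. This gives the exact leading term of $T\phi$, and Theorem A follows.
\item We put $\cF(\phi)=\widehat\phi/\widehat{\one}_0$, where $\one_0$ is the characteristic function of the basic orbit. By unitriangularity, Theorem B holds as soon as one of $\operatorname{im}\cF$ and $\CC[\bnu]^\sym$ contains the other. In the case \caseA, one inclusion is immediate from (1). In the case \caseU, the opposite inclusion reduces to counting the solutions of a single congruence.
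\end{enumerate}

The transform in (1) is a standard one. It is a form of Hironaka's spherical transform and of the unipotent integrals of \cite{Sak08}; Chen--Li \cite[Section 2]{CL} spell this out for $\mathrm{O}_n\backslash\GL_n$. Freeness was deduced from leading terms by Aizenbud--Sayag \cite{AS} for the space of Hermitian forms, and this is also the last step in \cite[Section 5.1]{CZ}. Reduction to rank one is the usual method for functional equations, as in \cite{HK1,HK2,Sak13}. Our contribution is to see that (2) replaces the explicit computations in both theorems.

Section \ref{comb} contains three elementary lemmas, which are needed only for Theorem B. Section \ref{prelim} describes the $K$-orbits and recalls the Satake isomorphism. Section \ref{main} constructs the transform, and Section \ref{appl} proves the theorems. The results we import are Witt's theorem, the Jordan decomposition of lattices, the Cartan and Iwasawa decompositions of $G$, and the Satake isomorphism.

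\subsection{Notations}
\subsubsection*{Fields}
Let $\cO$ be the ring of integers of $F$ and $\varpi$ a uniformizer of $F_0$. In the cases \caseU{} and \caseS, fix $\xi\in\cO$ with $\xi+\bar\xi=1$. In the case \caseU, every unit of $F_0$ is the norm of a unit. Let $\Sign$ be the group $\cO^\times/(\cO^\times)^2=\{\pm\}$ in the case \caseS, and the trivial group otherwise. We represent its elements by fixed units, the identity by $1$, and omit signs from the notation when $\Sign$ is trivial.

\subsubsection*{Bases and groups}
The form $\langle\cdot,\cdot\rangle$ is linear in the first variable. Choose an ordered basis
\[
a_1,\ldots,a_n,\ c,\ b_n,\ldots,b_1
\]
of $\Lambda$ in which the $(a_j,b_j)$ are mutually orthogonal hyperbolic pairs with $\langle a_j,b_j\rangle=1$. The vector $c$ is present only for odd $N$, and is orthogonal to the others. In the case \caseU{} we take $\langle c,c\rangle=1$. For $\kappa\in\Z^n$, let $\varpi^\kappa\in G$ multiply $a_j$ by $\varpi^{\kappa_j}$, multiply $b_j$ by $\varpi^{-\kappa_j}$, and fix $c$.

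Let $U_B\subseteq G$ be the group of upper unitriangular elements. Let $U$ be the unipotent radical of the stabilizer of the flag formed by the spans of $a_1,\ldots,a_{\gamma i}$ for $1\le i\le r$. It is normal in $U_B$, and equals $U_B$ except in the case \caseA. Haar measures on unipotent subgroups give volume $1$ to the intersection with $K$. Conjugation by $\varpi^\kappa$ multiplies volumes in $U_B$ and in $U$ by factors which we call $\delta_B(\kappa)$ and $\delta(\kappa)$.

\subsubsection*{Orders}
For $e,f\in\Z^m$, we write $f\le e$ if $f_1+\cdots+f_i\le e_1+\cdots+e_i$ for all $i$. Let $\cP_m=\{e\in\Z^m\colon e_1\ge\cdots\ge e_m\ge0\}$, and set $e_{m+1}=0$. Only finitely many elements of $\cP_m$ lie below a given one.

\section{Combinatorics}\label{comb}

\subsection{Formal series}
In this subsection we are in the case \caseU{} or \caseA. Let $\cA$ be the ring of complex formal series $\sum_{f\in\Z^r}c_fY^f$ in $Y_1,\ldots,Y_r$ whose support is bounded above for $\le$. We write $g=Y^e+\cdots$ if $g-Y^e$ is supported on $\{f<e\}$. A series $g=1+\cdots$ has the inverse $\sum_{k\ge0}(1-g)^k$, which has integer coefficients if $g$ does.

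Call a family $(g_e)_{e\in\cP_r}$ in $\cA$ \emph{unitriangular} if each $g_e$ has integer coefficients and $g_e=Y^e+\cdots$.

\begin{lemma}\label{spans}
A unitriangular family is linearly independent. If the $\CC$-span of one unitriangular family contains another such family, then the two have the same $\Z$-span.
\end{lemma}
\begin{proof}
Consider a finite sum $g=\sum c_eg_e$. If $e$ is maximal with $c_e\ne0$, then the coefficient of $Y^e$ in $g$ is $c_e$. If $e$ is maximal with $c_e\notin\Z$, then that coefficient is not an integer. This gives the independence. It also shows that a unitriangular family $(g'_e)$ in the span satisfies $g'_e\in g_e+\sum_{f<e}\Z g_f$. These relations can be inverted over $\Z$ by induction on $e$.
\end{proof}

Write $\tau^2=\epsilon q$ with $\epsilon=\pm1$, and put
\[
m_i=N-1-2\gamma(i-1),\qquad y_i=\tau^{-m_i}Y_i,\qquad \bnu_i=y_i+\epsilon y_i^{-1}\qquad(1\le i\le r).
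\]
For $i<r$ let $w_i$ exchange $y_i$ and $y_{i+1}$, and let $w_r$ replace $y_r$ by $\epsilon y_r^{-1}$. These substitutions act term by term on arbitrary formal series.

\begin{lemma}\label{invariants}
\leavevmode
\begin{enumerate}
\item If $g,g'\in\cA$ are fixed by $w_i$ and $g'=1+\cdots$, then $g/g'$ is fixed by $w_i$.
\item If $g\in\cA$ is fixed by $w_1,\ldots,w_r$, then $g\in\CC[\bnu]^\sym$.
\item The products $S^e=\prod_kS_k^{e_k-e_{k+1}}$ for $e\in\cP_r$ form a unitriangular basis of $\CC[\bnu]^\sym$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Each coefficient of a product in $\cA$ is a finite sum, so a product of fixed elements is fixed. Each coefficient of $\sum_kg(1-g')^k$ is a finite sum as well.

(2) The support of $g$ is stable under signed permutations, and $f_1$ is bounded above on it. Hence it is finite. A Laurent polynomial fixed by all $w_i$ is a symmetric polynomial in the $\bnu_i$.

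(3) The $S^e$ are the monomials in the $S_k$, so they form a basis. Expanding $S_k=\tau^{m_1+\cdots+m_k}s_k(\bnu)$ gives terms
\[
\pm\tau^{m_1+\cdots+m_k}\prod_{i\in I}(\tau^{-m_i}Y_i)^{\pm1},\qquad |I|=k.
\]
The $m_i$ are positive, decreasing and of the same parity, so the total power of $\tau$ is even and nonnegative. Thus $S_k=Y_1\cdots Y_k+\cdots$ has integer coefficients.
\end{proof}

\subsection{A norm congruence}
In the case \caseU, for $j,k\ge0$ put
\[
\rho_k(j)=\#\{s\in\cO/\varpi^j\colon s\bar s\equiv\varpi^k\bmod\varpi^j\},\qquad Z_k(\zeta)=\sum_{j\ge0}\rho_k(j)\zeta^j.
\]

\begin{lemma}\label{count}
We have $Z_k(\zeta)=Z_0(\zeta)\sum_{j=0}^k(-q\zeta)^j$.
\end{lemma}
\begin{proof}
The norm is surjective on units, so $\rho_0(j)=(q+1)q^{j-1}$ for $j\ge1$, and $Z_0=(1+\zeta)/(1-q\zeta)$. Norms have even valuation, so $Z_1=1+\zeta=(1-q\zeta)Z_0$. The substitution $s=\varpi s'$ gives $\rho_{k+2}(j+2)=q^2\rho_k(j)$, while $\rho_{k+2}(0)=\rho_{k+2}(1)=1$. Hence $Z_{k+2}=Z_1+q^2\zeta^2Z_k$, and we conclude by induction.
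\end{proof}

\section{Preliminaries}\label{prelim}

\subsection{Lattices and orbits}
\begin{definition}
For $f\in\Z^r$ and $\chi\in\Sign^r$, put $\alpha_i=\chi_i\varpi^{f_i}$. Let $x(f,\chi)\in X$ be the span of $v_1,\ldots,v_n$, where
\[
\begin{array}{ll}
v_i=b_i+\xi\alpha_ia_i&\text{in the cases \caseU, \caseS,}\\[2pt]
v_{2i-1}=b_{2i-1}+\alpha_ia_{2i},\quad v_{2i}=b_{2i}&\text{in the case \caseA.}
\end{array}
\]
\end{definition}

The Gram matrix of the $v_j$ is block diagonal, with blocks $(\alpha_i)$ or $\left(\begin{smallmatrix}0&\alpha_i\\-\alpha_i&0\end{smallmatrix}\right)$. Directly from the definition,
\begin{equation}\label{torus}
\varpi^\kappa x(f,\chi)=x(f+\kappa^*,\chi),\qquad\text{where }\kappa^*_i=\begin{cases}2\kappa_i&\text{in the cases \caseU, \caseS,}\\\kappa_{2i-1}+\kappa_{2i}&\text{in the case \caseA.}\end{cases}
\end{equation}
For $e\in\cP_r$, the vectors $v_j$ of $x(e,\chi)$ form a basis of $x(e,\chi)\cap\Lambda$.

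\begin{proposition}\label{orbits}
Every $K$-orbit in $X$ contains a point $x(e,\chi)$ with $e\in\cP_r$. A complete set of invariants of the orbit consists of $e$ and the products $\chi_1\cdots\chi_i\in\Sign$ for those $i$ with $e_i>e_{i+1}$ or $i=r$.
\end{proposition}
\begin{proof}
By the Jordan decomposition, every nondegenerate integral lattice of rank $n$ has one of the above Gram matrices with exponent $e\in\cP_r$, and the listed invariants classify it up to isometry. See \cite[Section 7]{Jac} for \caseU{} and \cite[Section 92]{OM} for \caseS; for \caseA{} this is the Frobenius normal form. So it suffices to show that an isometry $x\cap\Lambda\to x'\cap\Lambda$ extends to $\Lambda$. This is the integral form of Witt's theorem, and we recall its proof.

Let $l_1,\ldots,l_n$ and $l'_1,\ldots,l'_n$ be corresponding bases of the two lattices, which are direct summands of $\Lambda$. By Witt's theorem over the residue field \cite[Theorem 7.4]{Tay}, they extend to bases $(l_j)$ and $(l'_j)$ of $\Lambda$ such that all the differences $E_{jk}=\langle l_j,l_k\rangle-\langle l'_j,l'_k\rangle$ lie in $\varpi^m\cO$, with $m=1$. Since $\Lambda$ is self-dual, there are $h_j\in\varpi^m\Lambda$ such that $\langle h_j,l'_k\rangle$ is $E_{jk}$ for $k<j$, is $0$ for $k>j$, and is $\xi E_{jj}$ for $k=j$ (read $0$ in the case \caseA). We have $h_j=0$ for $j\le n$. Replacing each $l'_j$ by $l'_j+h_j$ replaces $m$ by $2m$. In the limit the two bases have the same Gram matrix.
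\end{proof}

The classification itself is in \cite[Section 3.1]{CZ}. We call $e$ the \emph{type} of the orbit and of its points. In the cases \caseU{} and \caseA, we write $\one_e$ for the characteristic function of the unique orbit of type $e$.

Let $\pi_x\colon V\to V$ be the orthogonal projection onto $x$, and suppose $x$ has type $e$. As $L=x\cap\Lambda$ is a direct summand of a self-dual lattice, $\pi_x(\Lambda)$ is the dual lattice of $L$ in $x$. So the nonzero elementary divisors of $\pi_x$ with respect to $\Lambda$ are the $\varpi^{-e_i}$, each repeated $\gamma$ times. In particular,
\begin{equation}\label{minors}
\pi_x(\Lambda)\subseteq\varpi^{-e_1}\Lambda,\quad\text{and the minors of $\pi_x$ of size $\gamma i$ lie in }\varpi^{-\gamma(e_1+\cdots+e_i)}\cO.
\end{equation}
For $x=x(f,\chi)$ with any $f\in\Z^r$, the relations $\langle a_j,v_k\rangle=\delta_{jk}$ give
\begin{equation}\label{proj}
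\begin{array}{ll}
\pi_xa_i=\alpha_i^{-1}v_i&\text{in the cases \caseU, \caseS,}\\[2pt]
\pi_xa_{2i-1}=-\alpha_i^{-1}v_{2i},\quad\pi_xa_{2i}=\alpha_i^{-1}v_{2i-1}&\text{in the case \caseA.}
\end{array}
\end{equation}

\subsection{Hecke algebras}
We use the Cartan and Iwasawa decompositions \cite[Section 3.5]{Car}
\[
G=\bigsqcup_{\lambda\in\cP_n}K\varpi^\lambda K=\bigsqcup_{\kappa\in\Z^n}U_B\varpi^\kappa K.
\]
For $\mathrm{O}(N)$ they follow from those for $\mathrm{SO}(N)$, since $K$ contains the reflection exchanging $a_n$ and $b_n$. The characteristic functions $T_\lambda$ of the $K\varpi^\lambda K$ form an $R$-basis of $\cH(G,K,R)$, which acts by
\[
(T\phi)(x)=\sum_{g\in G/K}T(g)\phi(g^{-1}x).
\]
Both the algebra and the module come from $R=\Z$ by base change. For $T\in\cH(G,K,\CC)$ and $\kappa\in\Z^n$, put
\[
\cR T(\kappa)=\int_{U_B}T(u\varpi^\kappa)\,du,\qquad\Sat(T)=\sum_\kappa\delta_B(\kappa)^{-1/2}\,\cR T(\kappa)\,z^\kappa.
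\]
In the cases \caseU{} and \caseA, Satake's theorem \cite[Theorem 4.1]{Car} says that $\Sat$ is an isomorphism onto $\CC[\bmu_1,\ldots,\bmu_n]^\sym$, where $\bmu_j=z_j+z_j^{-1}$. For Theorem A we only need the following standard step of its proof.

\begin{lemma}\label{Tlead}
For $\lambda\in\cP_n$, we have $\cR T_\lambda(\kappa)=0$ unless $\kappa\le\lambda$, and $\cR T_\lambda(\lambda)=1$.
\end{lemma}
\begin{proof}
If $u\varpi^\kappa\in K\varpi^\lambda K$, then its minors of size $j$ are divisible by the product of the last $j$ diagonal entries of $\varpi^\lambda$. The lower right minors give $\kappa\le\lambda$. If $\kappa=\lambda$, then for every $j$ the minors of size $j$ in the last $j$ columns of $u$ are integral. Each entry of $u$ above the diagonal is such a minor, so $u\in K$.
\end{proof}

\section{Horospherical transform of spherical functions}\label{main}

\subsection{Triangularity}
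The next lemma is the analogue of Lemma \ref{Tlead} for $X$, and is the main step of the proof.

\begin{lemma}\label{key}
Let $x=x(f,\chi)$ with $f\in\Z^r$, let $e\in\cP_r$, and put $\Omega=\{u\in U\colon ux\text{ has type }e\}$.
\begin{enumerate}
\item $\Omega$ is empty unless $f\le e$.
\item $\Omega$ is bounded.
\item If $f=e$, then $\Omega=U\cap K$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\pi_{ux}=u\pi_xu^{-1}$, and $u$ acts with determinant $1$ on the span of $a_1,\ldots,a_{\gamma i}$. Hence
\[
\det\big(\langle\pi_{ux}a_j,a_k\rangle\big)_{j,k\le\gamma i}
\]
does not depend on $u$. Up to sign it is a minor of $\pi_{ux}$, and by \eqref{proj} its valuation is $-\gamma(f_1+\cdots+f_i)$. Now \eqref{minors} gives (1).

We prove (2) and (3) by induction on $r$, the group $U$ being trivial for $r=0$. Let $V'$ be the orthogonal complement of the $a_j,b_j$ with $j\le\gamma$, and let $x'\subseteq V'$ be the span of the $v_j$ with $j>\gamma$. An element $u\in U$ fixes $a_1,\ldots,a_\gamma$. It factors as $u=u_1u'$, where $u'$ lies in the analogue of $U$ for $V'$ and
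\begin{equation}\label{u1}
u_1a_j=a_j,\quad u_1b_j=ub_j\quad(j\le\gamma),\qquad u_1v=v-\sum_{j\le\gamma}\langle v,ub_j\rangle a_j\quad(v\in V').
\end{equation}

Let $u\in\Omega$. For $j\le\gamma$ we have $u\pi_xa_j=\pi_{ux}a_j\in\varpi^{-e_1}\Lambda$ by \eqref{minors}. By \eqref{proj}, this says that $uv_j\in\varpi^{f_1-e_1}\Lambda$ for $j\le\gamma$. Since $u$ fixes $b_j-v_j$, we get
\[
ub_j\in(b_j-v_j)+\varpi^{f_1-e_1}\Lambda\qquad(j\le\gamma).
\]
By \eqref{u1}, $u_1$ stays in a bounded set as $u$ ranges over $\Omega$. The same then holds for $\pi_{u'x}=u_1^{-1}\pi_{ux}u_1$, and for its restriction $\pi_{u'x'}$ to $V'$. So $u'x'$ has one of finitely many types, and $u'$ is bounded by induction. This proves (2).

If $f=e$, then $ub_j\in\Lambda$ for $j\le\gamma$, so $u_1\in K$. Therefore $u'x$ has type $e$, which means that $u'x'$ has type $(e_2,\ldots,e_r)$. By induction $u'\in K$. Thus $\Omega\subseteq U\cap K$, and the other inclusion is clear.
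\end{proof}

\begin{definition}
For $\phi\in\cS(X/K,\CC)$, $f\in\Z^r$ and $\chi\in\Sign^r$, put
\[
\cR\phi(f,\chi)=\int_U\phi(u\,x(f,\chi))\,du.
\]
\end{definition}
By Lemma \ref{key}(2), this is a finite sum over $(U\cap K)\backslash U$. In particular it is an integer if $\phi$ has integer values. Parts (1) and (3) of the lemma give the following.

\begin{corollary}\label{tri}
Let $e\in\cP_r$.
\begin{enumerate}
\item If $\phi$ is supported on types $\le e$, then $\cR\phi(f,\chi)=0$ unless $f\le e$.
\item If $\phi$ vanishes on all types $>e$, then $\cR\phi(e,\chi)=\phi(x(e,\chi))$.
\end{enumerate}
\end{corollary}

\subsection{Compatibility with the Satake transform}
\begin{proposition}\label{equiv}
For $T\in\cH(G,K,\CC)$ and $\phi\in\cS(X/K,\CC)$, we have
\[
\cR(T\phi)(f,\chi)=\sum_{\kappa\in\Z^n}\frac{\delta(\kappa)}{\delta_B(\kappa)}\,\cR T(\kappa)\,\cR\phi(f-\kappa^*,\chi).
\]
\end{proposition}
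\begin{proof}
Let $x=x(f,\chi)$. We first note that $U_Bx=Ux$. This needs an argument only in the case \caseA. There $U_B$ is generated by its normal subgroup $U$ and the maps
\[
a_{2i}\mapsto a_{2i}+ta_{2i-1},\qquad b_{2i-1}\mapsto b_{2i-1}-tb_{2i}\qquad(t\in F).
\]
The image of $x$ under such a map is also its image under $b_{2i-1}\mapsto b_{2i-1}+t\alpha_ia_{2i-1}$, which lies in $U$. (Basis vectors not shown are fixed.)

Now take $g=u_0\varpi^\kappa$ with $u_0\in U_B$. The measure on $U$ is invariant under translations and under conjugation by $u_0$, and $u_0^{-1}x\in Ux$. With \eqref{torus}, this gives
\[
\int_U\phi(g^{-1}ux)\,du=\int_U\phi(\varpi^{-\kappa}ux)\,du=\delta(\kappa)\,\cR\phi(f-\kappa^*,\chi).
\]
Multiply by $T(g)$ and sum over $G/K$. The stabilizer of $\varpi^\kappa K$ in $U_B$ has volume $\delta_B(\kappa)$, so the sum of $T(g)$ over $U_B\varpi^\kappa K/K$ is $\delta_B(\kappa)^{-1}\cR T(\kappa)$.
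\end{proof}

For the rest of this section we are in the case \caseU{} or \caseA. Put $\widehat\phi=\sum_f\cR\phi(f)Y^f$. By Corollary \ref{tri}, this series lies in $\cA$ and the family $(\widehat\one_e)$ is unitriangular. In particular $\widehat\one_0=1+\cdots$ is invertible.

\begin{definition}\label{Fdef}
The \emph{spherical transform} of $\phi\in\cS(X/K,\CC)$ is $\cF(\phi)=\widehat\phi/\widehat\one_0\in\cA$.
\end{definition}

\begin{proposition}\label{criterion}
We have $\cF(T\phi)=\iota(\Sat(T))\,\cF(\phi)$. If one of $\operatorname{im}\cF$ and $\CC[\bnu]^\sym$ contains the other, then Theorem B holds.
\end{proposition}
\begin{proof}
By Proposition \ref{equiv}, $\widehat{T\phi}$ is the product of $\widehat\phi$ with the value of $\Sat(T)$ at
\[
z^\kappa=\delta(\kappa)\,\delta_B(\kappa)^{-1/2}\,Y^{\kappa^*}.
\]
In the case \caseU{} we have $\delta(\kappa)=\delta_B(\kappa)=q^{-2\sum_im_i\kappa_i}$. Thus $z_i=q^{-m_i}Y_i^2=(-1)^{N-1}y_i^2$, and $\bmu_i=(-1)^{N-1}(\bnu_i^2+2)$. In the case \caseA{} we have
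\[
\delta(\kappa)=q^{-\sum_im_i\kappa_i^*},\qquad\delta_B(\kappa)=\delta(\kappa)\,q^{-\sum_i(\kappa_{2i-1}-\kappa_{2i})},
\]
and thus
\begin{equation}\label{spsub}
z_{2i-1}=\tau y_i,\qquad z_{2i}=\tau^{-1}y_i.
\end{equation}
In each case this is the substitution $\iota$.

The family $(\cF(\one_e))$ is unitriangular, and so is $(S^e)$ by Lemma \ref{invariants}(3). Given either inclusion, Lemma \ref{spans} shows that $\cF$ is injective and maps $\cS(X/K,\Z)$ onto $\bigoplus_e\Z S^e=\Z[S_1,\ldots,S_r]$.
\end{proof}

\section{Applications}\label{appl}

\subsection{Explicit bases}
Here we are in the case \caseU{} or \caseS, so that $n=r$, $\delta=\delta_B$ and $\kappa^*=2\kappa$.

\begin{proposition}\label{lead}
Let $e,\lambda\in\cP_r$, and let $\phi\in\cS(X/K,R)$ be supported on type $e$. Then $T_\lambda\phi$ is supported on types $\le e+2\lambda$, and
\[
(T_\lambda\phi)(x(e+2\lambda,\chi))=\phi(x(e,\chi))\qquad\text{for all }\chi\in\Sign^r.
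\]
\end{proposition}
\begin{proof}
By base change we may assume $R=\Z$. Proposition \ref{equiv} reads
\[
\cR(T_\lambda\phi)(f,\chi)=\sum_\kappa\cR T_\lambda(\kappa)\,\cR\phi(f-2\kappa,\chi).
\]
By Lemma \ref{Tlead} and Corollary \ref{tri}, a nonzero term has $\kappa\le\lambda$ and $f-2\kappa\le e$. So the sum vanishes unless $f\le e+2\lambda$. For $f=e+2\lambda$ only $\kappa=\lambda$ contributes, and the sum is $\phi(x(e,\chi))$. Now apply Corollary \ref{tri}(2) to $T_\lambda\phi$, first at the maximal types in its support and then at $e+2\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem A]
We use the coordinates $d_i=e_i-e_{i+1}$ and $\eta_i=\chi_1\cdots\chi_i$. By Proposition \ref{orbits}, they identify the set of $K$-orbits with $C_1\times\cdots\times C_r$. Here $C_i$ is $\Z_{\ge0}\times\Sign$, except that $(0,+)$ and $(0,-)$ are identified in the case \caseS{} when $i<r$. Hence
\[
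\cS(X/K,R)=R[C_1]\otimes\cdots\otimes R[C_r],
\]
where $R[C_i]$ denotes the finitely supported functions on $C_i$. Define $\sigma$ on $R[C_i]$ by $(\sigma\beta)(d,\eta)=\beta(d-2,\eta)$, read as $0$ for $d<2$. If each $\beta_i\in R[C_i]$ is supported on a single value of $d$, then Proposition \ref{lead} says that
\begin{equation}\label{shift}
T_\lambda(\beta_1\otimes\cdots\otimes\beta_r)=\bigotimes_i\sigma^{\lambda_i-\lambda_{i+1}}\beta_i+(\text{a function supported on smaller types}).
\end{equation}

The $R[\sigma]$-module $R[C_i]$ is free on the characteristic functions of the points of
\[
B_i=\begin{cases}\{(0,+),(1,+),(1,-),(2,-)\}&\text{in the case \caseS{} with $i<r$,}\\\{0,1\}\times\Sign&\text{otherwise.}\end{cases}
\]
Indeed, $\sigma$ sends $\one_{(d,\eta)}$ to $\one_{(d+2,\eta)}$, with the one exception that it sends the characteristic function of the identified point to $\one_{(2,+)}+\one_{(2,-)}$.

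Let $b$ range over $B=B_1\times\cdots\times B_r$ and $\lambda$ over $\cP_r$. The leading terms of the $T_\lambda\one_b$ in \eqref{shift} then form an $R$-basis of $\cS(X/K,R)$, each member of which is supported on a single type. By induction on the type, the $T_\lambda\one_b$ form an $R$-basis too. That is, the $\one_b$ form a basis over $\cH(G,K,R)$. Hecke operators preserve the space of functions on each $G$-orbit, so the $\one_b$ supported in $X'$ form a basis of $\cS(X'/K,R)$.

It remains to count them. The map $(d,\eta)\mapsto(d\bmod2,\eta)$ is a bijection from $B_i$ to $\Z/2\times\Sign$. So $b\mapsto(\chi_i\varpi^{e_i})_i$ is a bijection from $B$ to $\cD^r$, and the subspaces in the orbit $b$ are isometric to the diagonal form with these entries. This gives the rank for any $X'$. The table follows because $\cD$ has order $2$ in the case \caseU{} and $4$ in the case \caseS, and $X_\Delta$ corresponds to the condition $\alpha_1\cdots\alpha_r=\Delta$.
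\end{proof}

\begin{remark}
In the case \caseU{} this is the basis of \cite[Corollary 5.1.4]{CZ}. In the case \caseS{} with $2\in R^\times$, another $R[\sigma]$-basis of $R[C_i]$ consists of $\one_{d=0}$, $\one_{d=1}$, $\eta\one_{d=1}$, and either $\eta\one_{d=2}$ (if $i<r$) or $\eta\one_{d=0}$ (if $i=r$). With this choice the same proof gives the basis of that corollary, up to powers of $2$.
\end{remark}

\subsection{Case \texorpdfstring{\caseU}{(uH)}}
\begin{proposition}\label{rankone}
For each $1\le i\le r$ there is a series $\Gamma_i=1+\cdots$ in $\cA$ such that $\widehat\phi/\Gamma_i$ is fixed by $w_i$ for all $\phi\in\cS(X/K,\CC)$.
\end{proposition}
\begin{proof}
For $i<r$, let $G_i\subseteq G$ be the group $\GL_2(F)$, with $g$ acting by the matrix $g$ on the basis $a_i,a_{i+1}$ and by $(g^*)^{-1}$ on $b_i,b_{i+1}$. Let $G_r$ be the isometry group of the span $V_r$ of $a_r,c,b_r$. We have $U=U^i\rtimes U_i$, where $U_i=U\cap G_i$ and $U^i$ is the unipotent radical of the parabolic subgroup attached to the $i$-th simple root. The group $G_i\cap K$ normalizes $U^i$ and preserves its measure. Hence
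\[
\psi(x)=\int_{U^i}\phi(ux)\,du\quad\text{is $(G_i\cap K)$-invariant, and}\quad\cR\phi(f)=\int_{U_i}\psi(u\,x(f))\,du.
\]
We only evaluate $\psi$ on $(G_i\cap K)$-translates of points $x(f')$. There the integral converges by Lemma \ref{key}(2), and by Lemma \ref{key}(1) it vanishes when $f'_1+\cdots+f'_i$ is large.

\smallskip\noindent\textbf{The reflections $w_i$ with $i<r$.} Take $\Gamma_i=Z_0(Y_{i+1}/Y_i)$. Fix $M=f_i+f_{i+1}$ and the $f_j$ with $j\ne i,i+1$. Neither $w_i$ nor division by $\Gamma_i$ changes these numbers, so it suffices to treat the corresponding part of $\widehat\phi$.

Let $h$ be a Hermitian matrix with rows and columns indexed by $i,i+1$, whose determinant has valuation $M$. Define $x_h\in X$ by replacing the vectors $v_j$ of $x(f)$ for $j=i,i+1$ with $b_j+\xi(h_{ij}a_i+h_{i+1,j}a_{i+1})$. Then $gx_h=x_{ghg^*}$ for $g\in G_i$. The $\GL_2(\cO)$-orbits of such $h$ are represented by the matrices $\mathrm{diag}(\varpi^{M-l},\varpi^l)$ with $2l\le M$, and $\psi(x_h)$ vanishes on all but finitely many of them. So $h\mapsto\psi(x_h)$ is a finite linear combination of the characteristic functions of the sets $\{h\colon\varpi^{-l}h\text{ is integral}\}$ with $2l\le M$.

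Consider one of these functions. Put $k=M-2l$ and write $(f_i,f_{i+1})=(l+k-j,l+j)$. The element $\left(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right)$ of $U_i$ sends $x(f)$ to $x_h$, where
\[
\varpi^{-l}h=\begin{pmatrix}\varpi^{-j}(\varpi^k+s\bar s)&s\\\bar s&\varpi^j\end{pmatrix},\qquad s=\varpi^jt.
\]
This is integral exactly when $j\ge0$, $s\in\cO$ and $s\bar s\equiv-\varpi^k\bmod\varpi^j$. As $-1$ is the norm of a unit, these $t$ have volume $\rho_k(j)$. We have $-qY_{i+1}/Y_i=y_{i+1}/y_i$. So by Lemma \ref{count}, the contribution to $\widehat\phi$ is a monomial in the other variables times
\[
(Y_iY_{i+1})^l\,Y_i^k\,Z_k(Y_{i+1}/Y_i)=\text{const}\cdot\Gamma_i\cdot(y_iy_{i+1})^l\sum_{j=0}^ky_i^{k-j}y_{i+1}^j.
\]
After division by $\Gamma_i$ this is fixed by $w_i$.

\smallskip\noindent\textbf{The reflection $w_r$.} Take $\Gamma_r=1$ in the case $\flat$ and $\Gamma_r=Z_0(qY_r^{-2})$ in the case $\sharp$. As before, we may fix $f_1,\ldots,f_{r-1}$. We evaluate $\psi$ on the sum of the span of $v_1,\ldots,v_{r-1}$ and a nondegenerate line in $V_r$. By Proposition \ref{orbits} for $V_r$, the value depends only on the type of the line, and it vanishes for large types. So this function of the line is a finite linear combination of the characteristic functions of the sets of types $\{k,k-2,k-4,\ldots\}$ with $k\ge0$. Consider one of them.

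The group $U_r$ acts simply transitively on the vectors
\[
v=b_r+sc+ta_r\qquad\text{with}\quad t+\bar t+s\bar s=\varpi^{f_r},
\]
where $s=0$ in the case $\flat$. Its measure is given by integrating over $t$, which runs through a translate of the line of trace zero, and then over $s\in F$ in the case $\sharp$. The line $Fv$ has type $f_r+2j_0$, where $j_0\ge0$ is least with $\varpi^{j_0}v\in\Lambda$. So we need $f_r=k-2j$ with $j\ge0$ and $s,t\in\varpi^{-j}\cO$.

Write $s=\varpi^{-j}s'$ with $s'\in\cO$. Since the trace is surjective on integers, a suitable $t$ exists exactly when $s'\overline{s'}\equiv\varpi^k\bmod\varpi^j$, and then these $t$ have volume $q^j$. In the case $\flat$ the congruence says that $j\le k$. The contribution to $\widehat\phi$ is therefore a monomial in the other variables times
\[
Y_r^k\sum_{j=0}^k(qY_r^{-2})^j\quad\text{in the case $\flat$},\qquad Y_r^k\,Z_k(qY_r^{-2})\quad\text{in the case $\sharp$}.
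\]
We have $Y_r^2=-qy_r^2$ in the first case and $Y_r^2=q^2y_r^2$ in the second. By Lemma \ref{count}, both expressions equal
\[
\text{const}\cdot\Gamma_r\cdot\sum_{j=0}^ky_r^{k-j}(-y_r^{-1})^j,
\]
and the sum is fixed by $w_r\colon y_r\mapsto-y_r^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem B in the case \caseU]
By Proposition \ref{rankone} and Lemma \ref{invariants}(1), the series $\cF(\phi)=(\widehat\phi/\Gamma_i)/(\widehat\one_0/\Gamma_i)$ is fixed by $w_i$ for every $i$. So $\operatorname{im}\cF\subseteq\CC[\bnu]^\sym$ by Lemma \ref{invariants}(2), and Proposition \ref{criterion} applies.
\end{proof}

\subsection{Case \texorpdfstring{\caseA}{(A)}}
Here no integral has to be computed.

\begin{proof}[Proof of Theorem B in the case \caseA]
Since $\cF(T\one_0)=\iota(\Sat(T))$, the image of $\cF$ contains the algebra $\iota(\CC[\bmu]^\sym)$. By \eqref{spsub}, for $k\ge1$ we have
\[
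\iota\Big(\sum_{j=1}^{2r}(z_j^k+z_j^{-k})\Big)=(\tau^k+\tau^{-k})\sum_{i=1}^r(y_i^k+y_i^{-k}).
\]
The factor $\tau^k+\tau^{-k}$ is nonzero, and $y_i^k+y_i^{-k}$ is a monic polynomial of degree $k$ in $\bnu_i$. So this algebra contains all power sums of the $\bnu_i$. Hence $\operatorname{im}\cF\supseteq\CC[\bnu]^\sym$, and Proposition \ref{criterion} applies.
\end{proof}

\end{document}
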